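\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathptmx}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\ab{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\eb{{\mathbf e}}
\def\tb{{\mathbf t}}
\def\xb{{\mathbf x}}
\def\yb{{\mathbf y}}
\def\Ab{{\mathbf A}}
\def\Oc{{\mathcal O}}
\def\Cc{{\mathcal C}}
\def\Hc{{\mathcal H}}
\def\Pc{{\mathcal P}}
\def\Sf{{\mathfrak S}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\up}[2]{\lceil #1\rceil_{#2}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Enriched order polytopes of labeled posets]{Enriched order polytopes of labeled posets and modules over enriched Hibi rings}
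\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohsugi and Tsuchiya proved that the Ehrhart polynomial of the enriched order polytope of a naturally labeled poset is its left enriched order polynomial.
We remove the hypothesis on the labeling.
After each facet is translated according to the descents of its chain, the lattice points are in bijection with the left enriched $(P,\omega)$-partitions, for any labeling $\omega$. A second translation gives Stembridge's enriched $(P,\omega)$-partitions.
In both cases the two point sets even have the same associated graded vanishing ideal.
The translated polytopes define maximal Cohen--Macaulay modules of rank one over the enriched Hibi ring, which need not be conic.
We also show that the harmonic algebra of every enriched order polytope is Gorenstein and Koszul, and that its equivariant $h^*$-polynomial is $\gamma$-effective.
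\end{abstract}

\maketitle

\section{Introduction}

Let $(P,<_P)$ be a poset on $[n]=\{1,\dots,n\}$, where $n\ge1$, and let $\overline P$ be its dual.
A {\em filter} is an upward closed subset of $P$.
Stanley's order polytope \cite{twoposet} is the convex hull of the indicator vectors $\eb_F$ of the filters $F$, and the lattice points of its dilations are the bounded $P$-partitions.
Ohsugi and Tsuchiya \cite{OTorder} defined the {\em enriched order polytope} $\Oc^{(e)}_P$. It is the convex hull of the vectors in $\{-1,0,1\}^n$ whose support is a filter $F$ and which are equal to $1$ on $F\setminus\min(F)$.
Its toric ring $K[\Oc^{(e)}_P]$ over a field $K$ is an {\em enriched Hibi ring}.

A {\em labeling} of $P$ is a bijection $\omega:P\to[n]$. It is {\em natural} if it is order preserving.
Order the integers by $0\prec-1\prec1\prec-2\prec2\prec\cdots$.
A map $f:P\to\ZZ$ is a {\em left enriched $(P,\omega)$-partition} (Petersen \cite{Petersen}) if, whenever $u<_Pv$,
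\begin{itemize}
\item[(i)] $f(u)\preceq f(v)$;
\item[(ii)] $f(u)=f(v)\ge0\ \Rightarrow\ \omega(u)<\omega(v)$;
\item[(iii)] $f(u)=f(v)<0\ \Rightarrow\ \omega(u)>\omega(v)$.
\end{itemize}
Those that avoid the value $0$ are the {\em enriched $(P,\omega)$-partitions} of Stembridge \cite{Stembridge}.
For $\kappa\in\{0,1\}$ and an integer $m\ge0$, let $E^\kappa_{P,\omega}(m)\subset\ZZ^n$ be the set of left enriched $(P,\omega)$-partitions with $\kappa\le|f(v)|\le m$ for all $v$.
The {\em left enriched order polynomial} and the {\em enriched order polynomial} are
\[
\Omega^{(\ell)}_{P,\omega}(m)=|E^0_{P,\omega}(m)|,\qquad \Omega'_{P,\omega}(m)=|E^1_{P,\omega}(m)|.
\]

The main theorem of \cite{OTorder} states that, if $\omega$ is natural, then
\begin{equation}\label{eq:OT}
|m\Oc^{(e)}_P\cap\ZZ^n|=|m\Oc^{(e)}_{\overline P}\cap\ZZ^n|=\Omega^{(\ell)}_{P,\omega}(m).
\end{equation}
Its proof compares Gr\"obner bases for $\Oc^{(e)}_P$ and for the enriched chain polytope $\Cc^{(e)}_P$ of \cite{OTchain}.
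Okada and Tsuchiya \cite{OkT} later gave a bijective proof, again for natural labelings.
For any other labeling, $\Omega^{(\ell)}_{P,\omega}$ has constant term $0$, so it is not the Ehrhart polynomial of a lattice polytope. The same is true of $\Omega'_{P,\omega}$ for every labeling.

In this paper, we show that $\Oc^{(e)}_P$ nevertheless accounts for all of these polynomials, once its facets are allowed to move.
Write $u\lessdot v$ if $v$ covers $u$, and call such a pair a {\em descent} if $\omega(u)>\omega(v)$.
Given a saturated chain $i_1\lessdot\cdots\lessdot i_r$ with $i_r\in\max(P)$, set $d_j=1$ if $j<r$ and $i_j\lessdot i_{j+1}$ is a descent, and $d_j=0$ otherwise.
We define $\Oc^\kappa_{P,\omega}(m)\subset\RR^n$ by the following inequalities, taken over all such chains:
\begin{align}
2^{r-1}\Big(x_{i_1}+\frac{d_1}2\Big)-\sum_{j=2}^r2^{r-j}\Big(x_{i_j}+\frac{d_j}2\Big)&\le m,\label{eq:plus}\\
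2^{r-1}\kappa-\sum_{j=1}^r2^{r-j}\Big(x_{i_j}+\frac{d_j}2\Big)&\le m\quad\text{if }i_1\in\min(P).\label{eq:minus}
\end{align}
If $\omega$ is natural, then $\Oc^0_{P,\omega}(m)=m\Oc^{(e)}_P$ (Proposition~\ref{prop:known}).

We compare point sets by an invariant that is finer than their cardinality.
For a finite set $Z\subset\RR^n$, let $\gr I(Z)\subset\RR[X_1,\dots,X_n]$ be the ideal generated by the top degree forms of the polynomials vanishing on $Z$.
The quotient by $\gr I(Z)$ has dimension $|Z|$. Its Hilbert series is the $q$-analogue of $|Z|$ used in the graded Ehrhart theory of Reiner and Rhoades \cite{RR}.

\begin{Theorem}\label{thm:main}
Let $\omega$ be any labeling of $P$, and let $m\ge0$.
\begin{itemize}
\item[{\rm (a)}] We have
\[
|\Oc^0_{P,\omega}(m)\cap\ZZ^n|=\Omega^{(\ell)}_{P,\omega}(m),\qquad
|\Oc^1_{P,\omega}(m)\cap\ZZ^n|=\Omega'_{P,\omega}(m).
\]
\item[{\rm (b)}] More strongly, for $\kappa=0,1$, we have
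\[
\gr I\big(\Oc^\kappa_{P,\omega}(m)\cap\ZZ^n\big)=\gr I\big(E^\kappa_{P,\omega}(m)\big),
\]
and this is an explicit monomial ideal.
For $\kappa=0$, it does not change if $(P,\omega)$ is replaced by $(\overline P,\,n+1-\omega)$.
\end{itemize}
\end{Theorem}

Equation (\ref{eq:OT}) is recovered from (b) by taking $\omega$ natural and $\kappa=0$, and counting dimensions.
The additional labelings include those of shifted skew diagrams, for which $\Omega'_{P,\omega}(m)$ is the value of a skew Schur $Q$-function at $m$ ones \cite{Stembridge}.

By \cite{OTorder}, the function (\ref{eq:OT}) is the Hilbert function of the Cohen--Macaulay ring $K[\Oc^{(e)}_P]$.
This also extends to all labelings.
Let $M^\kappa_{P,\omega}\subset K[t_1^{\pm1},\dots,t_n^{\pm1},s]$ be the span of the monomials $\tb^{\xb}s^m$ with $m\ge0$ and $\xb\in\Oc^\kappa_{P,\omega}(m)\cap\ZZ^n$.

\begin{Theorem}\label{thm:module}
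For every field $K$, every labeling $\omega$ and $\kappa=0,1$, the space $M^\kappa_{P,\omega}$ is a maximal Cohen--Macaulay $K[\Oc^{(e)}_P]$-module of rank one.
Two of these modules are isomorphic if and only if they have the same $\kappa$ and the same descents.
\end{Theorem}

Conic divisorial ideals are known to be Cohen--Macaulay \cite{BG}, but our modules need not be conic (Example~\ref{ex:conic}).

Reiner and Rhoades attach a {\em harmonic algebra} $\Hc_\Pc$ to each lattice polytope $\Pc$.
They conjectured that it is finitely generated and Cohen--Macaulay, with the interior ideal as its canonical module \cite[Conjecture~5.5]{RR}.
They proved this for several classes, including order polytopes, chain polytopes, cubes and cross-polytopes.
Further classes are studied in \cite{CP,KMT,LM}.
Finite generation fails in general \cite{Cavey}, while the third assertion follows from the first two \cite{Miyashita}.

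\begin{Theorem}\label{thm:harmonic}
The polytopes $\Oc^{(e)}_P$, $\Oc^{(e)}_{\overline P}$ and $\Cc^{(e)}_P$ have the same harmonic algebra.
It is generated in degree one, Gorenstein and Koszul, and its interior ideal is principal.
In particular, the conjecture of Reiner and Rhoades holds for these polytopes.
\end{Theorem}

Finally, we take symmetries into account.
Let $G$ be a group of automorphisms of $P$ that preserve the set of descents. If $\omega$ is natural, then $G$ may be all of $\Aut(P)$.
We regard $g\in G$ as an $n\times n$ permutation matrix.

\begin{Theorem}\label{thm:gamma}
The $G$-sets $\Oc^\kappa_{P,\omega}(m)\cap\ZZ^n$ and $E^\kappa_{P,\omega}(m)$ are isomorphic.
Their permutation characters $\chi_m$ satisfy
\[
\sum_{m\ge0}\chi_m(g)t^m=\frac{\sum_{0\le k\le (n+\kappa)/2}\gamma_k(g)\,t^k(1+t)^{n+\kappa-2k}}{(1-t)\det(1-tg)},
\]
where each $\gamma_k$ is the character of a (possibly zero) representation of $G$.
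In particular, for every poset $P$, the equivariant $h^*$-polynomials of $\Oc^{(e)}_P$ and $\Cc^{(e)}_P$ with respect to $\Aut(P)$ are equal and $\gamma$-effective.
\end{Theorem}

For the trivial group, the positivity is due to Stembridge \cite{Stembridge} and Petersen \cite{Petersen}.
D'Al\`i and Higashitani \cite{DH} proved $\gamma$-effectiveness for order polytopes of graded posets. Theorem~\ref{thm:gamma} requires no grading.

In Section~2, we collect the known results on the two enriched poset polytopes that we use.
In Section~3, we construct the bijection behind Theorem~\ref{thm:main}~(a), and in Section~4 we compute the ideals in Theorem~\ref{thm:main}~(b).
In Section~5, we prove Theorem~\ref{thm:module} by giving a basis over an explicit system of parameters.
Sections~6 and~7 contain the proofs of Theorems~\ref{thm:harmonic} and~\ref{thm:gamma}.

\section{Two enriched poset polytopes}

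In this section, we recall earlier results.
The {\em enriched chain polytope} $\Cc^{(e)}_P$ is the convex hull of the vectors in $\{-1,0,1\}^n$ whose support is an antichain.
The toric ring $K[\Oc^{(e)}_P]$ is generated by the monomials $\tb^{\ab}s$ with $\ab\in\Oc^{(e)}_P\cap\ZZ^n$. It is graded by the exponent of $s$ and has dimension $n+1$.

\begin{Proposition}[{\cite[Lemma~4.1, Theorem~6.2, Proposition~6.1, Theorem~1.2]{OTorder}}]\label{prop:known}
Let $P$ be a poset on $[n]$.
\begin{itemize}
\item[{\rm (a)}] The lattice points of $\Oc^{(e)}_P$ are exactly the vectors in its definition.
\item[{\rm (b)}] The inequalities {\rm (\ref{eq:plus})} and {\rm (\ref{eq:minus})} with $m=1$, $\kappa=0$ and all $d_j=0$ define $\Oc^{(e)}_P$, and each of them defines a facet.
\item[{\rm (c)}] The inequalities $\sum_{v\in C}|x_v|\le1$, where $C$ is a maximal chain, define $\Cc^{(e)}_P$.
\item[{\rm (d)}] The polytope $\Oc^{(e)}_P$ is reflexive, and $K[\Oc^{(e)}_P]$ is normal, Gorenstein and Koszul.
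\end{itemize}
\end{Proposition}

By (b), each $\Oc^\kappa_{P,\omega}(m)$ is a bounded, possibly empty, polyhedron, and
\[
\Oc^\kappa_{P,\omega}(m)+\Oc^{(e)}_P\subset\Oc^\kappa_{P,\omega}(m+1).
\]
Hence $M^\kappa_{P,\omega}$ is a $K[\Oc^{(e)}_P]$-module.

The next result is not needed in our proofs, but it is the model for Section~3.

\begin{Proposition}[{\cite[Section~2]{OkT}}]\label{prop:OkT}
Let $\omega$ be natural. For $f\in E^0_{P,\omega}(m)$, add $2\max\{|f(u)|:u\lessdot v\}$ to $f(v)$ at each non-minimal $v$ with $f(v)<0$.
This gives a bijection from $E^0_{P,\omega}(m)$ to $m\Oc^{(e)}_P\cap\ZZ^n$.
\end{Proposition}

\section{Lattice points and enriched partitions}

In this section, we prove Theorem~\ref{thm:main}~(a). Fix $P$, $\omega$ and $\kappa$.
For distinct $u,v\in P$, put $d(u,v)=1$ if $\omega(u)>\omega(v)$, and $d(u,v)=0$ otherwise.
Adjoin a greatest element $\hat1$ to $P$, with $d(u,\hat1)=0$.
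Vectors are compared coordinatewise.

For integers $a$ and $d$, let $\up ad$ be the least integer $\ge a$ that is congruent to $d$ modulo $2$.
It is nondecreasing in $a$, so it commutes with maxima. Moreover,
\begin{equation}\label{eq:shift}
\up{c+a}d=c+\up a{c+d}\qquad(c\in\ZZ).
\end{equation}
For $\lambda\in\ZZ^n$ and $v\in P\cup\{\hat1\}$, define
\[
\beta_v(\lambda)=
\begin{cases}
\kappa&\text{if }v\in\min(P),\\
\max\{\up{\lambda_u}{d(u,v)}:u\lessdot v\}&\text{otherwise.}
\end{cases}
\]
This is nondecreasing in $\lambda$. Set
\begin{align*}
\Lambda&=\{\lambda\in\ZZ^n:\lambda_v\ge\beta_v(\lambda)\text{ for all }v\in P\},\\
\Lambda(m)&=\{\lambda\in\Lambda:\lambda_v\le2m\text{ for all }v\in P\}.
\end{align*}
Each $\lambda\in\Lambda$ is order preserving, so $\lambda\in\Lambda(m)$ if and only if $\beta_{\hat1}(\lambda)\le2m$.

To break ties between coordinates, put
\[
\mu_v(a)=a+(-1)^a\frac{\omega(v)}{2n+1}\qquad(v\in P,\ a\in\ZZ).
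\]
The number $\mu_v(a)$ determines both $a$ and $v$. It is strictly increasing in $a$, and $\mu_v(a+2)=\mu_v(a)+2$.
For $u\ne v$, we have
\begin{equation}\label{eq:mu}
\mu_u(a)<\mu_v(b)\iff\up a{d(u,v)}\le b.
\end{equation}
Indeed, both sides hold if $a<b$ and fail if $a>b$. If $a=b$, both say that $a\equiv d(u,v)\pmod2$.

For $\beta\in\ZZ$, define $\rho_\beta(a)=\max\{2a,\ 2\beta-1-2a\}$.

\begin{Lemma}\label{lem:fold}
The map $\rho_\beta$ is a bijection from $\ZZ$ to $\ZZ_{\ge\beta}$. For $d\in\{0,1\}$, we have
\[
\up{\rho_\beta(a)}d=\max\{2a+d,\ 2\beta-(2a+d)\}.
\]
\end{Lemma}

\begin{proof}
If $2a\ge\beta$, then $\rho_\beta(a)=2a$, and these values are the even integers $\ge\beta$.
If $2a\le\beta-1$, then $\rho_\beta(a)=2\beta-1-2a$, and these values are the odd integers $\ge\beta$.
The formula follows from $\up{2a}d=2a+d$ and $\up{2\beta-1-2a}d=2\beta-2a-d$.
\end{proof}

Thus rounding to either parity is a convex piecewise linear function of $(a,\beta)$. This is what allows an element to have ascents and descents above it at the same time.

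\begin{Lemma}\label{lem:E}
The map $f\mapsto\rho_0\circ f$ is a bijection from $E^\kappa_{P,\omega}(m)$ to $\Lambda(m)$.
\end{Lemma}

\begin{proof}
The map $\rho_0$ sends $0,-1,1,-2,2,\dots$ to $0,1,2,3,4,\dots$. Let $\lambda=\rho_0\circ f$.
Conditions (i)--(iii) say that $\mu_u(\lambda_u)<\mu_v(\lambda_v)$ whenever $u<_Pv$, and it suffices to require this for covers.
The bounds $\kappa\le|f(v)|\le m$ say that $\kappa\le\lambda_v\le2m$, and it suffices to require the lower bound at minimal elements.
Now apply (\ref{eq:mu}).
\end{proof}

For $\xb\in\ZZ^n$, define $\lambda=\Phi(\xb)$ recursively, from the bottom of $P$ to the top, by
\[
\lambda_v=\rho_{\beta_v(\lambda)}(x_v).
\]
Since $\beta_v(\lambda)$ depends only on coordinates below $v$, Lemma~\ref{lem:fold} shows that $\Phi:\ZZ^n\to\Lambda$ is a bijection.

\begin{Proposition}\label{prop:Phi}
The map $\Phi$ restricts to a bijection from $\Oc^\kappa_{P,\omega}(m)\cap\ZZ^n$ to $\Lambda(m)$.
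\end{Proposition}

\begin{proof}
Let $\xb\in\ZZ^n$ and $\beta_v=\beta_v(\Phi(\xb))$. By Lemma~\ref{lem:fold}, for $v\notin\min(P)$,
\begin{equation}\label{eq:rec}
\frac{\beta_v}2=\max_{u\lessdot v}\ \max\Big\{x_u+\frac{d(u,v)}2,\ \ \beta_u-\Big(x_u+\frac{d(u,v)}2\Big)\Big\}.
\end{equation}
Let $C$ be a saturated chain $i_1\lessdot\cdots\lessdot i_{r+1}$ in $P\cup\{\hat1\}$ with $r\ge1$.
Let $\ell^+_C$ and $\ell^-_C$ be the left-hand sides of (\ref{eq:plus}) and (\ref{eq:minus}) with $d_j=d(i_j,i_{j+1})$, the latter being defined only if $i_1\in\min(P)$.
For $C=(u\lessdot v)$, these are $x_u+d(u,v)/2$ and $\kappa-(x_u+d(u,v)/2)$.
If $C$ ends at $u$ and $C'$ is obtained by appending $v\gtrdot u$, then
\[
\ell^\pm_{C'}=2\ell^\pm_C-\Big(x_u+\frac{d(u,v)}2\Big).
\]
By (\ref{eq:rec}) and induction, $\beta_v/2$ is therefore the maximum of the numbers $\ell^\pm_C$ over the chains $C$ ending at $v$.
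For $v=\hat1$, this shows that $\beta_{\hat1}\le2m$ if and only if $\xb$ satisfies all of (\ref{eq:plus}) and (\ref{eq:minus}).
\end{proof}

Lemma~\ref{lem:E} and Proposition~\ref{prop:Phi} prove Theorem~\ref{thm:main}~(a).
Explicitly, $f$ corresponds to the point with $x_v=f(v)$ if $f(v)\ge0$, and $x_v=f(v)+\beta_v(\rho_0\circ f)$ if $f(v)<0$.
For natural $\omega$ and $\kappa=0$, this is the map of Proposition~\ref{prop:OkT}.

\begin{Example}\label{ex:V}
Let $P$ be the poset on $\{1,2,3\}$ with covers $2\lessdot1$ and $2\lessdot3$, and let $\omega$ be the identity.
Then $\Oc^0_{P,\omega}(m)$ is given by
\[
x_1\le m,\qquad x_3\le m,\qquad|2x_2+1|\le m+x_1,\qquad|2x_2|\le m+x_3.
\]
For $m=1$, we obtain two different sets of eight points:
\begin{align*}
\Oc^0_{P,\omega}(1)\cap\ZZ^3&=\{0,1\}\times\{(0,0),(0,\pm1),(-1,1)\},\\
E^0_{P,\omega}(1)&=\{-1,1\}\times\{(0,0),(0,\pm1),(-1,1)\}.
\end{align*}
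For both of them, $\gr I=(X_1^2,\,X_2^2,\,X_2X_3,\,X_3^3)$.
\end{Example}

\section{The associated graded vanishing ideals}

In this section, we prove Theorem~\ref{thm:main}~(b).
For $\bb\in\ZZ^n_{\ge0}$, define $\lambda=\Psi(\bb)$ recursively by
\[
\lambda_v=\beta_v(\lambda)+b_v.
\]
Then $\Psi:\ZZ^n_{\ge0}\to\Lambda$ is a bijection. Put $B^\kappa_{P,\omega}(m)=\Psi^{-1}(\Lambda(m))$.

\begin{Lemma}\label{lem:B}
A vector $\bb\in\ZZ^n_{\ge0}$ lies in $B^\kappa_{P,\omega}(m)$ if and only if
\begin{equation}\label{eq:B}
\kappa+\sum_{j=1}^r\up{b_{i_j}}{d_{j-1}+d_j}\le2m
\end{equation}
for every maximal chain $i_1\lessdot\cdots\lessdot i_r$ of $P$.
Here $d_0=\kappa$, $d_r=0$, and $d_j=d(i_j,i_{j+1})$ for $0<j<r$.
\end{Lemma}

\begin{proof}
We claim that $\beta_v(\Psi(\bb))$ is the maximum of the left-hand side of (\ref{eq:B}) over the saturated chains $i_1\lessdot\cdots\lessdot i_{r+1}=v$ with $r\ge0$ and $i_1\in\min(P)$, where $d_j=d(i_j,i_{j+1})$ for $1\le j\le r$.
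This is clear if $v$ is minimal.
Each such sum $\sigma$ is congruent to $d_r$ modulo $2$, so (\ref{eq:shift}) gives $\up{\sigma+b_v}d=\sigma+\up{b_v}{d_r+d}$.
Since rounding commutes with maxima, the claim follows by induction. Now take $v=\hat1$.
\end{proof}

In particular, $B^\kappa_{P,\omega}(m)$ is downward closed in $\ZZ^n_{\ge0}$.
The following theorem is an enriched and labeled counterpart of the comparison of order and chain polytopes in \cite{RR}, on which its proof is modeled.

\begin{Theorem}\label{thm:ideal}
Let $Z$ be either $\Oc^\kappa_{P,\omega}(m)\cap\ZZ^n$ or $E^\kappa_{P,\omega}(m)$. Then
\[
\gr I(Z)=\big(X^{\bb}:\bb\in\ZZ^n_{\ge0}\setminus B^\kappa_{P,\omega}(m)\big).
\]
If $\omega$ is natural and $\kappa=0$, the same holds for $Z=m\Cc^{(e)}_P\cap\ZZ^n$.
\end{Theorem}

\begin{proof}
Write $B=B^\kappa_{P,\omega}(m)$. In the first two cases, $|Z|=|\Lambda(m)|=|B|$.
In the third case, $\up{\rho_0(a)}0=2|a|$ shows, by Lemma~\ref{lem:B} and Proposition~\ref{prop:known}~(c), that applying $\rho_0$ to each coordinate gives a bijection $Z\to B$.
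So in each case the two ideals have the same finite colength, and it suffices to prove $X^{\bb}\in\gr I(Z)$ for $\bb\notin B$.

Fix such a vector $\bb$. We find sets $J_v\subset\ZZ$ with $|J_v|=b_v$ such that every $\xb\in Z$ has $x_v\in J_v$ for some $v$.
Then $\prod_v\prod_{a\in J_v}(X_v-a)$ vanishes on $Z$ and has top degree form $X^{\bb}$.
Put $\nu=\Psi(\bb)$. Some coordinate of $\nu$ exceeds $2m$, so no $\lambda\in\Lambda(m)$ satisfies $\lambda\ge\nu$.

For $Z=\Oc^\kappa_{P,\omega}(m)\cap\ZZ^n$, take $J_v=\{a:\rho_{\beta_v(\nu)}(a)<\nu_v\}$, which has $b_v$ elements by Lemma~\ref{lem:fold}.
Suppose that $\xb\in Z$ has $x_v\notin J_v$ for all $v$, and let $\lambda=\Phi(\xb)$.
If $\lambda_u\ge\nu_u$ for all $u<_Pv$, then $\beta_v(\lambda)\ge\beta_v(\nu)$. Since $\rho_\beta(a)$ is nondecreasing in $\beta$,
\[
\lambda_v=\rho_{\beta_v(\lambda)}(x_v)\ge\rho_{\beta_v(\nu)}(x_v)\ge\nu_v.
\]
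By induction $\lambda\ge\nu$, a contradiction.

For $Z=E^\kappa_{P,\omega}(m)$, take $J_v=\{a:\beta_v(\nu)\le\rho_0(a)<\nu_v\}$.
Suppose that $f\in Z$ has $f(v)\notin J_v$ for all $v$, and let $\lambda=\rho_0\circ f$.
If $\lambda_u\ge\nu_u$ for all $u<_Pv$, then $\lambda_v\ge\beta_v(\lambda)\ge\beta_v(\nu)$, and hence $\lambda_v\ge\nu_v$. Again $\lambda\ge\nu$, a contradiction.

For $Z=m\Cc^{(e)}_P\cap\ZZ^n$, take $J_v=\{a:\rho_0(a)<b_v\}$.
A point of $Z$ avoiding every $J_v$ would give an element of $B$ that is $\ge\bb$. This is impossible, since $B$ is downward closed.
\end{proof}

Passing to $(\overline P,\,n+1-\omega)$ reverses each maximal chain, and each edge of the Hasse diagram remains a descent or a non-descent.
If $\kappa=0$, then $d_0=d_r=0$, so (\ref{eq:B}) is unchanged. This completes the proof of Theorem~\ref{thm:main}.

\section{Modules over enriched Hibi rings}

In this section, we prove Theorem~\ref{thm:module}.
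The same argument applies to a second module, which is needed in Section~6. Let
\[
N^\kappa_{P,\omega}=\operatorname{span}_K\{\yb^{\bb}s^m:m\ge0,\ \bb\in B^\kappa_{P,\omega}(m)\}\subset K[y_1,\dots,y_n,s],
\]
and write $H_P$ for this space when $\omega$ is natural and $\kappa=0$.
Since $\up{a+b}d\le\up ad+\up b0$, Lemma~\ref{lem:B} shows that $H_P$ is a ring and that $N^\kappa_{P,\omega}$ is an $H_P$-module.

For $\lambda\in\Lambda$, the numbers $\mu_v(\lambda_v)$ are distinct, and they increase along $P$ by (\ref{eq:mu}).
Let $S(\lambda)\in\RR^n$ list them in decreasing order. Note that $S(\lambda)$ determines $\lambda$.
For $0\le k\le n$, let $F_k(\lambda)$ be the filter formed by the $k$ elements $v$ for which $\mu_v(\lambda_v)$ is largest.

\begin{Lemma}\label{lem:add}
Let $\lambda=\Phi(\xb)=\Psi(\bb)$, and let $F$ be a filter.
\begin{itemize}
\item[{\rm (a)}] For each lattice point $\ab$ of $\Oc^{(e)}_P$ with support $F$, we have
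\[
\Phi(\xb+\ab)\le\lambda+2\eb_F,\qquad\Psi(\bb+2\eb_{\min(F)})\le\lambda+2\eb_F.
\]
\item[{\rm (b)}] If $F=F_k(\lambda)$ and $a_v=(-1)^{\lambda_v}$ for all $v\in\min(F)$, then both are equalities.
\end{itemize}
\end{Lemma}

\begin{proof}
We use the following consequences of the definition of $\rho_\beta$:
\begin{equation}\label{eq:rho}
\rho_{\beta+2}(x+1)=\rho_\beta(x)+2,\qquad\rho_\beta(x\pm1)\le\rho_\beta(x)+2.
\end{equation}
The second is an equality for the sign $(-1)^{\rho_\beta(x)}$.

(a) Let $\lambda'$ be either left-hand side.
Since $P\setminus F$ is downward closed, $\lambda'$ and $\lambda$ agree on it.
If $v\in\min(F)$, then $\beta_v(\lambda')=\beta_v(\lambda)$.
If $v\in F\setminus\min(F)$, then $a_v=1$, and $\beta_v(\lambda')\le\beta_v(\lambda)+2$ by induction.
In both cases $\lambda'_v\le\lambda_v+2$. This is immediate for $\Psi$, and follows from (\ref{eq:rho}) for $\Phi$.

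(b) Put $\lambda^+=\lambda+2\eb_F$.
If $v\notin F$ or $v\in\min(F)$, then $\beta_v(\lambda^+)=\beta_v(\lambda)$.
Let $v\in F\setminus\min(F)$. By (\ref{eq:mu}), $\beta_v(\lambda)$ is the least integer $c$ with
\[
\mu_v(c)>\max_{u\lessdot v}\mu_u(\lambda_u).
\]
Some $u\lessdot v$ lies in $F=F_k(\lambda)$, so this maximum is attained in $F$.
It therefore increases by exactly $2$ when $\lambda$ is replaced by $\lambda^+$, and $\beta_v(\lambda^+)=\beta_v(\lambda)+2$.
Together with (\ref{eq:rho}), this shows that $\lambda^+$ satisfies the recursions defining $\Phi(\xb+\ab)$ and $\Psi(\bb+2\eb_{\min(F)})$.
\end{proof}

For $0\le k\le n$, set
\[
\theta_k=\sum_{\ab}\tb^{\ab}s\in K[\Oc^{(e)}_P],\qquad\theta'_k=\sum_F\yb^{2\eb_{\min(F)}}s\in H_P.
\]
Here $\ab$ runs over the lattice points of $\Oc^{(e)}_P$ with $k$ nonzero coordinates, and $F$ over the filters with $k$ elements.
The use of such rank sums with a triangularity argument goes back to Garsia's bases for Stanley--Reisner rings \cite{Garsia}.
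Let $e(P)$ be the number of linear extensions of $P$.

\begin{Theorem}\label{thm:free}
The module $M^\kappa_{P,\omega}$ is free of rank $2^ne(P)$ over $K[\theta_0,\dots,\theta_n]$, and the $\theta_k$ are algebraically independent.
The same holds for $N^\kappa_{P,\omega}$ and $\theta'_0,\dots,\theta'_n$.
\end{Theorem}

\begin{proof}
Each module has a monomial basis $[\lambda,m]$ indexed by the pairs with $m\ge0$ and $\lambda\in\Lambda(m)$, namely $\tb^{\Phi^{-1}(\lambda)}s^m$ or $\yb^{\Psi^{-1}(\lambda)}s^m$.
We write $\theta_k$ in both cases.
Order the basis elements of degree $m$ by the lexicographic order of $S(\lambda)$, and define
\[
T_k[\lambda,m]=[\lambda+2\eb_{F_k(\lambda)},\,m+1].
\]
The operator $T_k$ adds $2$ to the first $k$ entries of $S(\lambda)$, so it strictly preserves this order.

The product $\theta_k[\lambda,m]$ is a sum of distinct basis elements, and $T_k[\lambda,m]$ is one of them by Lemma~\ref{lem:add}~(b).
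Let $[\lambda',m+1]$ be any of them. By Lemma~\ref{lem:add}~(a), $\lambda'\le\lambda+2\eb_F$ for some $F$ with $|F|=k$. Hence, for every $j$,
\[
S_1(\lambda')+\dots+S_j(\lambda')\le S_1(\lambda)+\dots+S_j(\lambda)+2\min\{j,k\}.
\]
So $T_k[\lambda,m]$ is the largest term. By induction,
\begin{equation}\label{eq:tri}
\theta_0^{c_0}\cdots\theta_n^{c_n}[\lambda,m]=T_0^{c_0}\cdots T_n^{c_n}[\lambda,m]+(\text{smaller terms}).
\end{equation}

Define the {\em type} of $[\lambda,m]$ to consist of $\lambda\bmod2$ and the linear extension $\pi_1,\dots,\pi_n$ of $P$ along which $\mu_v(\lambda_v)$ increases.
By (\ref{eq:mu}), the basis elements of a given type are those with the prescribed parities and
\[
\lambda_{\pi_1}\ge\kappa,\qquad\lambda_{\pi_{i+1}}\ge\up{\lambda_{\pi_i}}{d(\pi_i,\pi_{i+1})}\quad(1\le i<n),\qquad2m\ge\lambda_{\pi_n}.
\]
Thus all $2^ne(P)$ types occur, and within a type the $n+1$ gaps
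\[
\lambda_{\pi_1},\quad\lambda_{\pi_2}-\lambda_{\pi_1},\quad\dots,\quad\lambda_{\pi_n}-\lambda_{\pi_{n-1}},\quad2m-\lambda_{\pi_n}
\]
range independently over sets of the form $c+2\ZZ_{\ge0}$.
The operator $T_k$ preserves the type, adds $2$ to the $(n+1-k)$-th gap, and fixes the other gaps.

Let $W$ be the set of the $2^ne(P)$ basis elements whose gaps are all minimal for their type.
Then every basis element is uniquely of the form $T_0^{c_0}\cdots T_n^{c_n}w$ with $w\in W$ and $c_k\ge0$.
By (\ref{eq:tri}), the elements $\theta_0^{c_0}\cdots\theta_n^{c_n}w$ are related to the monomial basis by a unitriangular matrix in each degree.
Hence they form a $K$-basis, which proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:module}]
Put $R=K[\Oc^{(e)}_P]$.
By Theorem~\ref{thm:free}, $M^\kappa_{P,\omega}$ is finitely generated and has a homogeneous regular sequence of length $n+1=\dim R$. So it is maximal Cohen--Macaulay.
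The polytope $\Oc^{(e)}_P$ contains the origin and the vectors $\eb_F$, which generate $\ZZ^n$.
Hence inverting the monomials of $R$ turns both $R$ and $M^\kappa_{P,\omega}$ into $K[\tb^{\pm1},s^{\pm1}]$, and the rank is one.

Write (\ref{eq:plus}) and (\ref{eq:minus}) as $L(\xb,m)+c_L\le0$, where $L$ is linear. The constants $c_L$ are integers, because $d_r=0$.
By Proposition~\ref{prop:known}~(b), the forms $L$ define distinct facets of the cone over $\Oc^{(e)}_P$.
There is no integer solution with $m<0$, by the proof of Proposition~\ref{prop:Phi}.
For any integer constants $c_L$, each inequality is an equality at some integer solution: add to $({\bf 0},c_L)$ a large multiple of a lattice point in the relative interior of the facet $L=0$.
Thus the set of integer solutions determines the constants.

Suppose that $M^\kappa_{P,\omega}\cong M^{\kappa'}_{P,\omega'}$.
After the localization above, the isomorphism becomes multiplication by a unit, that is, by a scalar multiple of a monomial $\tb^{\ab}s^c$.
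So the two sets of exponents differ by translation by $(\ab,c)$, and $L(\ab,c)+c'_L-c_L=0$ for all $L$.
For (\ref{eq:plus}), this reads
\[
2^{r-1}\Big(a_{i_1}+\frac{d'_1-d_1}2\Big)-\sum_{j=2}^r2^{r-j}\Big(a_{i_j}+\frac{d'_j-d_j}2\Big)=c.
\]
Induction on $r$ gives $a_{i_1}+(d'_1-d_1)/2=c$ for every chain. By integrality, $d'_1=d_1$ and $a_{i_1}=c$.
Hence the descents agree and $\ab=(c,\dots,c)$.
Now (\ref{eq:minus}) gives $\kappa'-\kappa=2c$, so $\kappa'=\kappa$.
The converse is clear from the definition.
\end{proof}

Directing each edge toward its larger label identifies the possible sets of descents with the acyclic orientations of the Hasse diagram. We obtain the following.

\begin{Corollary}
If the Hasse diagram of $P$ has $a(P)$ acyclic orientations, then $K[\Oc^{(e)}_P]$ has at least $2a(P)$ pairwise non-isomorphic maximal Cohen--Macaulay modules of rank one.
\end{Corollary}

\begin{Example}\label{ex:conic}
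A monomial module is {\em conic} if its exponents are the lattice points of a real translate of the cone.
By the proof above, for our modules this means that some $\xi\in\RR^{n+1}$ satisfies $c_L-1<L(\xi)\le c_L$ for all $L$.
In Example~\ref{ex:V}, the forms $L^\pm_1=\pm2x_2-x_1-m$ have constants $\pm1$, and the forms $L^\pm_3=\pm2x_2-x_3-m$ have constant $0$.
Such a point $\xi$ would satisfy
\[
1<L^+_1(\xi)-L^-_1(\xi)=L^+_3(\xi)-L^-_3(\xi)<1.
\]
Hence this module $M^0_{P,\omega}$ is not conic.
\end{Example}

\section{The harmonic algebras of enriched order polytopes}

In this section, we prove Theorem~\ref{thm:harmonic}. Throughout, $\omega$ is natural and $\kappa=0$.

For a finite set $Z\subset\RR^n$, let $V_Z\subset\RR[\yb]$ be the space of polynomials annihilated by $\gr I(Z)$, where $X_v$ acts as $\partial/\partial y_v$.
The harmonic algebra of a lattice polytope $\Pc$ is $\Hc_\Pc=\bigoplus_{m\ge0}V_{m\Pc\cap\ZZ^n}\,s^m$. Its {\em interior ideal} is defined in the same way from the interior lattice points of $m\Pc$ for $m\ge1$ (see \cite{RR}).
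If $\gr I(Z)$ is a monomial ideal, then $V_Z$ is spanned by the monomials $\yb^{\bb}$ with $X^{\bb}\notin\gr I(Z)$.
Hence Section~4 gives, for $K=\RR$,
\begin{equation}\label{eq:H}
\Hc_{\Oc^{(e)}_P}=\Hc_{\Oc^{(e)}_{\overline P}}=\Hc_{\Cc^{(e)}_P}=H_P.
\end{equation}

\begin{Proposition}\label{prop:GB}
Over any field, $H_P$ is generated in degree one, and its toric ideal has a quadratic Gr\"obner basis.
\end{Proposition}

\begin{proof}
For $j\ge1$, let $\tau_j(a)=\min\{2,\max\{0,a-2j+2\}\}$, applied to vectors coordinatewise.
The function $\tau_j$ is nondecreasing, fixes $0$ and commutes with $\up{\,\cdot\,}0$. Therefore
\begin{equation}\label{eq:tau}
\beta_v(\tau_j\lambda)=\tau_j(\beta_v(\lambda)),\qquad\text{and}\qquad\sum_{j=1}^m\tau_j(a)=a\ \text{ for }0\le a\le2m.
\end{equation}
For $\lambda\in\Lambda(m)$, it follows that $\tau_j\lambda\in\Lambda(1)$ and $\Psi^{-1}(\lambda)=\sum_{j=1}^m\Psi^{-1}(\tau_j\lambda)$.
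Thus $[\lambda,m]=\prod_{j=1}^m[\tau_j\lambda,1]$ in $H_P$, and the map
\[
K[Y_\nu:\nu\in\Lambda(1)]\to H_P,\qquad Y_\nu\mapsto[\nu,1],
\]
is surjective. Call the monomials $\prod_{j=1}^mY_{\tau_j\lambda}$ with $\lambda\in\Lambda(m)$ {\em layered}.

Write $\nu\to\nu'$ if $\nu_v=2$ whenever $\nu'_v>0$. This relation is transitive, and $\tau_j\lambda\to\tau_{j+1}\lambda$.
Conversely, let $\nu^1\to\cdots\to\nu^m$ in $\Lambda(1)$, and put $\lambda=\sum_j\nu^j$.
Then $\tau_j\lambda=\nu^j$, and (\ref{eq:tau}) gives $\beta_v(\lambda)=\sum_j\beta_v(\nu^j)\le\lambda_v$, so $\lambda\in\Lambda(m)$.
Hence a monomial is layered if and only if any two of its factors, counted with multiplicity, are related by $\to$ in some order.
The non-layered monomials therefore span an ideal generated in degree two.

Put $|\nu|=\sum_v\nu_v$. Define a monomial order by comparing monomials $\prod_jY_{\nu^j}$ first by degree, then by $\sum_j|\nu^j|$, then by $-\sum_j|\nu^j|^2$, and then lexicographically.
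The standard monomials of a toric ideal are the smallest monomials of the fibers. So it remains to show that the layered monomial is the smallest one mapping to $[\lambda,m]$.

Let $\prod_{j=1}^mY_{\nu^j}$ map to $[\lambda,m]$, with $|\nu^1|\ge\dots\ge|\nu^m|$. Then
\[
\lambda_v-\beta_v(\lambda)=\sum_j\big(\nu^j_v-\beta_v(\nu^j)\big).
\]
Since $\beta_v$ is nondecreasing and subadditive, induction along $P$ gives $\lambda\le\sum_j\nu^j$.
If equality fails, then the layered monomial is smaller. If equality holds, then for all $k$ and $v$,
\[
\sum_{j\le k}\nu^j_v\le\min\{\lambda_v,2k\}=\sum_{j\le k}\tau_j(\lambda_v).
\]
So $(|\tau_j\lambda|)_j$ majorizes $(|\nu^j|)_j$, and $\sum_j|\nu^j|^2\le\sum_j|\tau_j\lambda|^2$.
By strict convexity, this inequality is strict unless the two sequences coincide.
In that case all the displayed inequalities are equalities, and $\nu^j=\tau_j\lambda$ for all $j$.
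\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
The three algebras agree by (\ref{eq:H}).
By Proposition~\ref{prop:GB}, $H_P$ is generated in degree one and Koszul. By Theorem~\ref{thm:free}, it is a Cohen--Macaulay domain.
Its Hilbert series is the Ehrhart series of the reflexive polytope $\Oc^{(e)}_P$, so its $h$-vector is symmetric.
A standard graded Cohen--Macaulay domain with symmetric $h$-vector is Gorenstein \cite[Theorem~4.4]{StanleyHilbert}.

Finally, each of the three polytopes $\Pc$ is defined by integral inequalities with right-hand side $1$.
So the interior lattice points of $m\Pc$ are the lattice points of $(m-1)\Pc$, and the interior ideal is $sH_P$.
As $H_P$ is Gorenstein, this is its canonical module up to a shift of grading.
\end{proof}

\section{Equivariant Ehrhart series}

In this section, we prove Theorem~\ref{thm:gamma}.
Following the strategy of Br\"and\'en \cite{Branden} and D'Al\`i--Higashitani \cite{DH} for sign-graded posets, we reduce the problem to ordinal sums of antichains.

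Call a polynomial whose coefficients are class functions of a finite group {\em $\gamma$-effective of weight $N$} if it equals $\sum_{0\le k\le N/2}\gamma_kt^k(1+t)^{N-2k}$, where each $\gamma_k$ is a character or zero.
This property is preserved by restriction, induction and sums of equal weight. It is also preserved by products, under which weights add.

For $g\in\Sf_r$ with $\cyc(g)$ cycles, set
\begin{align*}
\alpha_r(g)&=(1-t)\det(1-tg)\sum_{j\ge0}(j+1)^{\cyc(g)}t^j,\\
\alpha'_r(g)&=(1-t)\det(1-tg)\sum_{j\ge0}(2j+1)^{\cyc(g)}t^j.
\end{align*}
These are the equivariant $h^*$-polynomials of $[0,1]^r$ and $[-1,1]^r$.
Let $h(z)=\sum_rh_rz^r$ be the generating function of the complete homogeneous symmetric functions.

\begin{Proposition}[{Gessel; see \cite[Corollary~3.2]{SW}}]\label{prop:Gessel}
Define $Q=\sum_{r\ge1}Q_rz^r$ by
\[
1+Q=\frac{(1-t)h(z)}{h(tz)-t\,h(z)}.
\]
Then $Q_r$ is a combination of the polynomials $t^k(1+t)^{r-1-2k}$ with Schur-positive coefficients.
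\end{Proposition}

The second half of the next lemma is closely related to the type $B$ results of Athanasiadis \cite{Ath}. We derive it directly.

\begin{Lemma}\label{lem:cube}
For $r\ge1$, $\alpha_r$ is $\gamma$-effective of weight $r-1$, and $\alpha'_r$ is $\gamma$-effective of weight $r$.
\end{Lemma}

\begin{proof}
Let $\ch$ be the Frobenius characteristic, let $p_k$ be the power sums, and put $U=h(z)/h(tz)$.
A $k$-cycle contributes the factor $1-t^k$ to $\det(1-tg)$. Hence, for each integer $N\ge1$,
\[
\sum_{r\ge0}\ch\big(g\mapsto N^{\cyc(g)}\det(1-tg)\big)z^r=\exp\Big(N\sum_{k\ge1}(1-t^k)\frac{p_kz^k}k\Big)=U^N.
\]
It follows that $\sum_r\ch(\alpha_r)z^r=(1-t)U/(1-tU)=1+Q$, and Proposition~\ref{prop:Gessel} gives the first claim.
Solving for $U$ gives $U=(1+Q)/(1+tQ)$, and so
\[
\sum_{r\ge0}\ch(\alpha'_r)z^r=\frac{(1-t)U}{1-tU^2}=\frac{1+(1+t)Q+tQ^2}{1-tQ^2}.
\]
In each of $(1+t)Q$ and $tQ^2$, the coefficient of $z^r$ is a Schur-positive combination of the polynomials $t^k(1+t)^{r-2k}$.
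Series with this property are closed under sums and products. Expanding the geometric series gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
The functions $\beta_v$ depend only on $\kappa$ and the descents, so the bijections of Sections~3 and~4 commute with $G$.
Thus $\Oc^\kappa_{P,\omega}(m)\cap\ZZ^n$ and $E^\kappa_{P,\omega}(m)$ are isomorphic to $\Lambda(m)$ as $G$-sets. For natural $\omega$ and $\kappa=0$, so is $m\Cc^{(e)}_P\cap\ZZ^n$.
It remains to compute the character of $\Lambda(m)$.

Direct each edge of the Hasse diagram toward its larger label. Let $w(v)\in[n]$ be the largest number of vertices on a directed path ending at $v$.
Then $w$ is $G$-invariant. For $u\lessdot v$, we have $w(u)\ne w(v)$, and $w(u)>w(v)$ exactly when $u\lessdot v$ is a descent.
Put
\[
\tilde\mu_v(a)=a+(-1)^a\frac{w(v)}{2n+1}.
\]
If $w(u)\ne w(v)$, then (\ref{eq:mu}) holds for $\tilde\mu$, with $d(u,v)$ computed from $w$.

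Given $\lambda\in\Lambda$, list the elements of $P$ in increasing order of $\tilde\mu_v(\lambda_v)$, and cut the list into maximal runs on which $w$ is constant.
Ties occur only between elements with the same value of $w$, so we obtain a well-defined ordered set partition $\Ab(\lambda)=(A_1,\dots,A_p)$.
It has the following properties:
\begin{itemize}
\item $w$ is constant on each block, and takes different values on consecutive blocks;
\item if $u\lessdot v$, then $u$ lies in an earlier block than $v$.
\end{itemize}
Call an ordered set partition with these properties {\em admissible}. The map $\lambda\mapsto\Ab(\lambda)$ commutes with $G$.

Fix an admissible $\Ab$. Put $c_0=\kappa$ and $c_p=0$. For $0<i<p$, put $c_i=1$ if $w(A_i)>w(A_{i+1})$, and $c_i=0$ otherwise.
For $\lambda\in\ZZ^n$, set $z_0=\kappa$ and $z_i=\up{\max_{v\in A_i}\lambda_v}{c_i}$.
By (\ref{eq:mu}) for $\tilde\mu$, we have $\lambda\in\Lambda(m)$ and $\Ab(\lambda)=\Ab$ if and only if
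\[
\lambda_v\ge z_{i-1}\quad(1\le i\le p,\ v\in A_i),\qquad z_p\le2m.
\]
Substitute $b_v=\lambda_v-z_{i-1}$ for $v\in A_i$. By (\ref{eq:shift}), these vectors $\lambda$ correspond bijectively to the vectors $\bb\in\ZZ^n_{\ge0}$ with
\begin{equation}\label{eq:blocks}
\kappa+\sum_{i=1}^p\Big\lceil\max_{v\in A_i}b_v\Big\rceil_{c_{i-1}+c_i}\le2m.
\end{equation}
This bijection commutes with the stabilizer $G_\Ab\subset\Sf(A_1)\times\dots\times\Sf(A_p)$.
Let $\chi^\Ab_m$ be the permutation character of $G_\Ab$ on the solutions of (\ref{eq:blocks}).

A permutation $g\in\Sf_r$ fixes exactly $(a+1)^{\cyc(g)}$ vectors $\bb\in\ZZ^r_{\ge0}$ with $\max\bb\le a$. Summing over all fixed vectors, we get
\[
\det(1-tg)\sum_{g\bb=\bb}t^{\up{\max\bb}\delta/2}=
\begin{cases}
\alpha'_r(g)&\text{if $\delta$ is even,}\\
t^{1/2}\,2^{\cyc(g)}\alpha_r(g)&\text{if $\delta$ is odd.}
\end{cases}
\]
Let $D=\{i:c_{i-1}\ne c_i\}$, so that $|D|\equiv\kappa\pmod2$. For $g=(g_1,\dots,g_p)\in G_\Ab$, (\ref{eq:blocks}) gives
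\[
(1-t)\det(1-tg)\sum_{m\ge0}\chi^\Ab_m(g)t^m
=t^{(\kappa+|D|)/2}\prod_{i\in D}2^{\cyc(g_i)}\alpha_{|A_i|}(g_i)\prod_{i\notin D}\alpha'_{|A_i|}(g_i).
\]
Here $2^{\cyc(g_i)}$ is the character of the action on the subsets of $A_i$.
By Lemma~\ref{lem:cube}, the right-hand side is $\gamma$-effective of weight $(\kappa+|D|)+(n-|D|)=n+\kappa$.

Finally, $\chi_m$ is the sum of the characters induced from $\chi^\Ab_m$, where $\Ab$ runs over representatives of the $G$-orbits of admissible partitions.
Induction commutes with multiplication by the class function $(1-t)\det(1-tg)$ of $G$. Hence $(1-t)\det(1-tg)\sum_m\chi_m(g)t^m$ is $\gamma$-effective of weight $n+\kappa$.
\end{proof}

\end{document}
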